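\documentclass[11pt,reqno]{amsproc}
\title[]{Finite time blow up of ionic concentrations in the forced Nernst-Planck-Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\Rr}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\noindent}
\begin{document}

\begin{abstract}
We study three ionic species with constant valences and diffusivities in a three dimensional incompressible fluid. Two of them have the same sign and different mobilities, and the third has the opposite sign. We prove that stirring can make the concentrations blow up in finite time from smooth, compactly supported data. The equations for the ions are neither modified nor forced. The solution has finite energy and solves the Nernst-Planck-Navier-Stokes system with a body force that is arbitrarily small in $L^1_tL^2_x\cap L^2_tH^{-1}_x$. No flow can do this with two species, or in two dimensions. We also prove that no $L^p$ norm of the concentrations, $p>1$, is bounded independently of the flow. The unforced problem is not settled here.
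\end{abstract}
\keywords{ionic electrodiffusion, Nernst-Planck, Navier-Stokes, blow up, rearrangements, mixing}
\maketitle

\section{Introduction}
Ions dissolved in an incompressible fluid are carried by the flow, diffuse, and drift in the electric field that they create. The concentrations $c_i(x,t)\ge0$ of $N$ species, with valences $z_i\ne0$ and constant diffusivities $D_i>0$, obey the Nernst-Planck equations
\be\label{np}
\pa_tc_i+u\cdot\na c_i=D_i\dv(\na c_i+z_ic_i\na\Phi).
\ee
The potential is determined by the charge density,
\be\label{poi}
-\epsilon\D\Phi=\rho=\sum_{i=1}^Nz_ic_i,
\ee
and the velocity solves
\be\label{nse}
\pa_tu+u\cdot\na u-\nu\D u+\na p=-K\rho\na\Phi+f,\qquad \dv u=0.
\ee
Here $\epsilon,\nu,K$ are positive constants and $f$ is a mechanical body force. We work in $\Rr^3$, with $\na\Phi$ vanishing at infinity. We call $\beta_i=D_iz_i$ the mobility of the $i$-th species.

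We ask whether the concentrations can become infinite in finite time. Neither transport mechanism suggests that they can: the flow does not compress, and like charges repel.

In two dimensional bounded domains, Constantin and Ignatova \cite{ci} proved global regularity for arbitrary data, valences and diffusivities. In three dimensions, global weak solutions are constructed in \cite{bfpr,fs}. Global regularity is known near equilibrium \cite{near} and, for the related Darcy system, for data small in $L^{3/2}$ \cite{ag}. For large data, Constantin, Ignatova and Lee \cite{far} proved regularity for Stokes flow, and for Navier-Stokes flow as long as the velocity is regular. They need either two species, or monovalent species with equal diffusivities; see also \cite{lee,lw}. In those cases the bounds on the concentrations need from the velocity only its incompressibility and its energy. The general case is posed as an open problem in \cite{far} and again in \cite{ag}. The preprint \cite{xu} asserts, for equal diffusivities and any valences, a bound on $\|c\|_{L^\infty}$ in terms of its initial value and a space-time Lebesgue norm of $c$.

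In this paper we show that, with three species, the concentrations can blow up. We assume
\be\label{H}
N=3,\qquad z_1,z_2>0>z_3,\qquad D_1z_1\ne D_2z_2 .
\ee
Sodium, potassium and chloride are an example. Equal diffusivities with valences $1,2,-1$ are another. Reversing all signs, or adding species with zero concentration, changes nothing. For an open set of initial data we construct a smooth solution on $[0,T)$, with the fluid initially at rest, such that
\[
\|c(t)\|_{L^\infty}\ge\frac1{C(T-t)},\qquad |u|\le\frac C{\sqrt{T-t}},\qquad
f\in L^1(0,T;L^2)\cap L^2(0,T;H^{-1}).
\]
The energy is finite, and these norms of $f$ can be made arbitrarily small (Theorem \ref{main}). With less regular flows, any prescribed $L^p$ norm of the concentrations, $p>1$, can be made to blow up (Theorem \ref{lp}). Thus the bounds of \cite{far} have no analogue for three general species. A bound like the one in \cite{xu} cannot follow from \eqref{np}, \eqref{poi} and incompressibility alone.

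We do not decide whether blow up occurs when $f=0$, or when $f$ is smooth at time $T$. Our force is singular at time $T$, at the scale invariant rate, and so is the velocity. It lies in the class used in \cite{abc} for nonuniqueness of Leray solutions. Singular velocities in the forced Navier-Stokes equations are known, both for rough forces \cite{gg} and for smooth ones \cite{oa,lr}. A singular velocity does not by itself produce singular concentrations. With two species, or in two dimensions, no incompressible flow does (Proposition \ref{noblow}). Fast stirring is in fact better known for preventing blow up \cite{kx}.

The mechanism is as follows. Two superposed cation clouds carry more charge than either one, so they can compress an anion cloud that is denser than each of them. The anions can then compress each cation species separately. A finite ladder of such contacts raises the density of almost all the ions, at the price of diluting a few. To repeat the process, the species have to be moved independently, although the fluid carries them all together. A strong twist achieves this by magnifying the differences between their electric drifts.

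Several ideas are borrowed. Reproducing a configuration at a smaller scale is the strategy of \cite{tao}. Conjugating a slow drift by fast controls is a device of geometric control theory, used for fluids in \cite{as}. Averaging by fast mixing followed by diffusion is in the spirit of \cite{ckrz}. The facts about rearrangements that we use come from \cite{bg,brown,ryff}.

Section 2 collects the estimates that do not depend on the flow. In Section 3 we rearrange the species independently, and in Section 4 we build a configuration that amplifies itself. Section 5 proves blow up, and Section 6 treats the $L^p$ norms. Appendix A proves a mixing lemma.

\section{Flow Independent Structure}
Set $q_i=|z_i|c_i/\epsilon$ and $E=-\na\Phi$. Under \eqref{H}, the equations \eqref{np}, \eqref{poi} are the case $\kappa=1$ of
\be\label{q}
\pa_tq_i+\dv\big(q_i(u+\beta_iE)\big)=\kappa D_i\D q_i,\qquad
E=E[q]=\frac{x}{4\pi|x|^3}*\varrho,\qquad \varrho=q_1+q_2-q_3 .
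\ee
The mobilities $\beta_1,\beta_2,\beta_3$ are distinct. We allow $0<\kappa\le1$. If $(q,u)$ solves \eqref{q}, then
\be\label{scale}
A\,q(Lx,At),\quad \frac AL\,u(Lx,At)\quad\text{solve \eqref{q} with $\kappa$ replaced by }\ \kappa A/L^2 .
\ee
In particular it is enough to prove blow up for one value of $\kappa$.

A \emph{flow of duration $s$} is a divergence-free field $u\in C_c^\infty(\Rr^3\times(0,s))$. Flows performed in succession form a flow. We write $\|\cdot\|$ for the norm of $L^2(\Rr^3)$, and we set $D=\min D_i$ and $B=\max|\beta_i|$.

The velocity drops out of the $L^2$ balance. From $\|E\|_{L^6}\le C\|q\|$ and $\|q\|_{L^3}^2\le C\|q\|\|\na q\|$ we get
\be\label{l2}
\frac d{dt}\|q\|^2+\kappa D\|\na q\|^2\le C_\kappa\|q\|^6 .
\ee
Likewise, the difference $e=q-\bar q$ of two solutions with the same flow satisfies
\be\label{diff}
\frac d{dt}\|e\|^2+\kappa D\|\na e\|^2\le C_\kappa\big(\|q\|^4+\|\bar q\|_{L^3}^2\big)\|e\|^2 .
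\ee
The usual iteration then gives a unique local solution in $C_tL^2\cap L^2_tH^1$ for nonnegative data in $L^2$. It is nonnegative and smooth for $t>0$, it conserves the masses $\int q_i$, and it continues as long as $\|q\|$ is bounded. By \eqref{diff}, for a fixed flow, the set of data whose solutions exist on a given closed time interval is open, and the solution is a locally Lipschitz function of the data.

In nondivergence form \eqref{q} reads
\be\label{nondiv}
\pa_tq_i+(u+\beta_iE)\cdot\na q_i-\kappa D_i\D q_i=-\beta_i\varrho\,q_i .
\ee
By the maximum principle, $m(t)=\max_i\|q_i(t)\|_{L^\infty}$ obeys
\be\label{max}
m'\le2Bm^2,\qquad\text{so that}\quad m(t)\le2m(0)\quad\text{for } t\le\frac1{4Bm(0)},
\ee
for every flow and every $\kappa$. Multiplying \eqref{nondiv} by $|\beta_i|^{-1}(1+\log q_i)$ and adding gives the entropy inequality
\be\label{ent}
\frac d{dt}\sum_i\frac1{|\beta_i|}\int q_i\log q_i\,dx+\int\varrho^2dx\le0 .
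\ee
The last two computations apply to any number of species, with $\varrho=\sum_i\operatorname{sgn}(z_i)q_i$. They give the following essentially known statement, which we include for contrast.

\begin{prop}\label{noblow}
Let $u$ be divergence-free and smooth for $0\le t<T$, and bounded on compact subintervals. Let the data be smooth and compactly supported.

(a) In $\Rr^3$, suppose that all cations have the same valence and diffusivity, and that all anions do too. Then $\sup_{t<T}\|c(t)\|_{L^\infty}$ is bounded independently of $u$.

(b) In $\mathbb T^2$, with zero total charge and arbitrary $N,z_i,D_i$, the quantity $\sup_{t<T}\|c(t)\|_{L^2}$ is bounded independently of $u$.
\end{prop}
\begin{proof}
(a) The total cation and anion densities solve a two-species system. At a point where the larger of their two maxima is attained, the corresponding right hand side of \eqref{nondiv} is nonpositive.

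(b) By \eqref{ent}, $\int_0^T\|\varrho\|^2dt$ is bounded by the data. Ladyzhenskaya's inequality gives $|\int\varrho q_i^2|\le C\|\varrho\|\|q_i\|\|q_i\|_{H^1}$. Hence $\frac d{dt}\|q\|^2\le C(1+\|\varrho\|^2)\|q\|^2$, and Gronwall's lemma applies.
\end{proof}

\section{Independent rearrangement of the species}
A \emph{state} is a triple $g$ of bounded, nonnegative, compactly supported functions. Its \emph{total charge} is $\int(g_1+g_2-g_3)$. In this section and the next we use the weak topology: a basic neighborhood of $g$ is given by finitely many inequalities $|\int(q_i-g_i)\phi|<\eta$ with $\phi\in C_c^\infty$. The set
\[
X_M=\Big\{q:\ 0\le q_i\le M,\ \int q_i\le M\Big\}
\]
is compact and metrizable. On $X_M$ we have $|E[q]|\le CM$. The map $q\mapsto E[q]$ is continuous from $X_M$ to the continuous vector fields, with locally uniform convergence. For smooth $\phi(x,t)$ with compact support in $x$,
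\be\label{weak}
\frac d{dt}\int q_i\phi\,dx=\int q_i\big(\pa_t\phi+(u+\beta_iE)\cdot\na\phi+\kappa D_i\D\phi\big)dx .
\ee

\begin{defi}
For states $g,h$ we write $g\Rightarrow h$ if the following holds. For all $M,\sigma>0$ and every neighborhood $\mathcal V$ of $h$, there are a flow of duration $s\le\sigma$, a neighborhood $\mathcal U$ of $g$, and $\kappa_0>0$ with this property: every solution of \eqref{q} with $\kappa\le\kappa_0$ that starts in $\mathcal U$ and stays in $X_M$ on $[0,s]$ has $q(s)\in\mathcal V$.
\end{defi}
It suffices to check this for large $M$. The relation is transitive, as one sees by choosing the later flow first. It is also closed: if $g\Rightarrow h_n$ and $h_n\to h$, then $g\Rightarrow h$.

Let $\mathcal G$ be the group of volume preserving diffeomorphisms generated by flows. Any $\psi\in\mathcal G$ is generated by a flow of arbitrarily short duration $s$, by rescaling time. In \eqref{weak} take the test function that is transported by this flow and equals $\phi$ at time $s$. Its spatial derivatives are bounded independently of $s$, so
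\be\label{quick}
\Big|\int q_i(s)\phi-\int q_i(0)\,\phi\circ\psi\Big|\le C(\phi,\psi,M)\,s .
\ee
Therefore $g\Rightarrow g\circ\psi^{-1}$.

A positive linear operator $P$ on $L^1(Q)$, where $Q$ is a cube, is \emph{doubly stochastic} if $P1=1$ and $\int Pv=\int v$. We extend $P$ by the identity outside $Q$. For bounded, nonnegative, compactly supported functions, $w\prec v$ means
\[
\int w=\int v\qquad\text{and}\qquad\int(w-\xi)_+\le\int(v-\xi)_+\quad\text{for all }\xi>0 .
\]
We use two classical facts.
\begin{itemize}
\item[(A)] For each doubly stochastic $P$ on $Q$ there are $\psi_n\in\mathcal G$, equal to the identity outside $Q$, such that $v\circ\psi_n\to Pv$ weakly in $L^2$ for every $v\in L^2$.
\item[(B)] If $w\prec v$ and both are supported in $Q$, then $w=Pv$ for some doubly stochastic $P$ on $Q$.
\end{itemize}
Fact (B) is due to Ryff \cite{ryff}. Fact (A) combines two results. The operator $P$ is a weak limit of compositions with measure preserving maps \cite{brown}. Each measure preserving map of $Q$ is an $L^2$ limit of time-one maps of smooth divergence-free fields compactly supported in $Q$ \cite{bg}.

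\begin{lemma}\label{common}
If the states $g$ and $h$ are equimeasurable as $\Rr^3$-valued functions, then $g\Rightarrow h$.
\end{lemma}
\begin{proof}
Let $Q$ contain both supports. Write the conditional expectation of $v\in L^1(Q)$ given $g$ as $F\circ g$, and set $Pv=F\circ h$. Then $P$ is doubly stochastic and $Pg_i=h_i$ for all $i$. Apply (A), \eqref{quick} and closedness.
\end{proof}

Lemma \ref{common} moves all species together. The next lemma moves them apart. Let $\theta$ be the azimuthal angle about the $x_3$ axis, and let $\mathcal R_a$ be the rotation by the angle $a$ about that axis. Let $B_R=\{|x|<R\}$.

\begin{lemma}\label{twist}
Let $g_i=G_i(\theta)\one_{B_R}$ be a state with nonzero total charge, and let $\omega\in\Rr\setminus\{0\}$. Then $g\Rightarrow h$, where $h_i=G_i(\theta-\beta_i\omega)\one_{B_R}$.
\end{lemma}
\begin{proof}
Let $\bar g$ be the average of $g$ in $\theta$. It is constant in $B_R$, so its field there is $\bar E=bx$, with $b\ne0$. Fix a small $\delta>0$. Choose a smooth radial function $w$ that is flat at the origin, vanishes for $|x|\ge R$, does not vanish for $0<|x|<R$, and equals $\omega$ for $\delta\le|x|\le R-\delta$. Let $\Theta$ be the smooth radial function that vanishes for $|x|\ge R$ and solves
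\[
\bar E\cdot\na\Theta=-w .
\]
We prove that $g\Rightarrow g^w$, where $g^w_i=G_i(\theta-\beta_iw)\one_{B_R}$. The lemma follows by letting $\delta\to0$.

The twist $\psi_k(x)=\mathcal R_{k\Theta(x)}x$ belongs to $\mathcal G$. Since $\na\Theta\ne0$ for $0<|x|<R$, the Riemann-Lebesgue lemma gives
\be\label{rl}
g\circ\psi_k^{-1}=G(\theta-k\Theta)\one_{B_R}\to\bar g\qquad\text{as }k\to\infty .
\ee
We perform $\psi_k$ quickly, pause with $u=0$ for a time $1/k$, and then perform $\psi_k^{-1}$ quickly.

Let $\phi$ be one of the test functions defining a neighborhood $\mathcal V$ of $g^w$, with tolerance $\eta$. Count time from the start of the pause, and set
\[
\phi^t(x)=\phi\big(\mathcal R_{-k\Theta(x)+(1-kt)\beta_iw(x)}\,x\big),\qquad0\le t\le1/k .
\]
Then $\phi^{1/k}=\phi\circ\psi_k^{-1}$ and $\int(g_i\circ\psi_k^{-1})\phi^0=\int g_i^w\phi$. We have $|\D\phi^t|\le Ck^2$. With $\pa_\theta\phi$ evaluated at the rotated point,
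\[
\pa_t\phi^t+\beta_iE\cdot\na\phi^t=-k\beta_i(w+E\cdot\na\Theta)\,\pa_\theta\phi+O(1)
=-k\beta_i\,(E-\bar E)\cdot\na\Theta\;\pa_\theta\phi+O(1).
\]
Thus \eqref{weak} gives
\be\label{pause}
\Big|\int q_i(1/k)\,\phi\circ\psi_k^{-1}-\int q_i(0)\phi^0\Big|
\le C\Big(\sup_{t\le1/k}\|E(t)-\bar E\|_{L^\infty(B_R)}+\frac1k+\kappa k\Big),
\ee
where $C$ does not depend on $k$ or $\kappa$.

Choose a basic neighborhood $\mathcal W$ of $\bar g$ such that $C\|E[q]-\bar E\|_{L^\infty(B_R)}<\eta/8$ on $\mathcal W\cap X_M$. During the pause, the integrals defining $\mathcal W$ change by $O(1/k)$. By \eqref{rl}, if $k$ is large, a solution that begins the pause close enough to $g\circ\psi_k^{-1}$ stays in $\mathcal W$. Fix such a $k$, with $C/k<\eta/8$ and $1/k<\sigma/2$. Then take a small neighborhood of $g\circ\psi_k^{-1}$, and $\kappa_0$ with $C\kappa_0k<\eta/8$. By \eqref{pause}, at the end of the pause $\int q_i\,\phi\circ\psi_k^{-1}$ is within $\eta/2$ of $\int g_i^w\phi$. Estimate \eqref{quick} takes care of the first and last operations.
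\end{proof}

\begin{prop}\label{control}
Let $g$ be a state with nonzero total charge. Let $h$ be a state with $h_i\prec g_i$ for $i=1,2,3$. Then $g\Rightarrow h$.
\end{prop}
\begin{proof}
By (A), (B) and closedness, we may assume that $h_i$ is equimeasurable with $g_i$ for each $i$ separately. Choose $\omega$ and $\eta>0$ so that the three arcs $\beta_i\omega+(-\eta,\eta)$ are disjoint on the circle. This is possible because the mobilities are distinct.

For large $R$, the state $g$ is equimeasurable, as an $\Rr^3$-valued function, with a state $g^\flat=G(\theta)\one_{B_R}$ in which $G$ vanishes for $|\theta|\ge\eta$. In the same way $h$ is equimeasurable with a state $h^\flat=H(\theta)\one_{B_R}$. Put
\[
g_i^\sharp=G_i(\theta-\beta_i\omega)\one_{B_R},\qquad h_i^\sharp=H_i(\theta-\beta_i\omega)\one_{B_R}.
\]
The three components of $g^\sharp$ live on disjoint sets, and so do those of $h^\sharp$. Hence $g^\sharp$ and $h^\sharp$ are equimeasurable as $\Rr^3$-valued functions. All these states have the same total charge. Lemmas \ref{common} and \ref{twist} give
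\[
g\Rightarrow g^\flat\Rightarrow g^\sharp\Rightarrow h^\sharp\Rightarrow h^\flat\Rightarrow h. \qedhere
\]
\end{proof}

\section{A self-amplifying configuration}
Fix $\alpha\in[2,3)$ and put $\mu=3-\alpha$. We look for a state that evolves, up to rearrangement, into a copy of itself with lengths multiplied by some $\ell<1$ and densities multiplied by $\ell^{-\alpha}$. The state consists of finitely many uniformly filled balls, which we call cells. Cell $j$ has volume $V_j>0$, densities $a^*_{ij}\ge0$, and charge density $\varrho_j=a^*_{1j}+a^*_{2j}-a^*_{3j}$. We write $A_i=\max_ja^*_{ij}$.

\step{Step 1: A ladder of cells.}
We find cells and constants $\lambda,c_0>0$ such that $\sum_jV_j\varrho_j>0$ and
\be\label{ladder}
\sum_{j:\ a^*_{ij}>\xi}V_j\big[\mu\lambda a^*_{ij}-\xi(3\lambda+\beta_i\varrho_j)\big]\ge c_0
\qquad\text{for }0\le\xi<A_i,\quad i=1,2,3 .
\ee
Cell $0$ is neutral, with densities $(\frac12,\frac12,1)$ and volume $1$. Every other cell has $\varrho_j\ne0$ and volume $V_j=\lambda W_j/|\varrho_j|$, with a weight $W_j>0$ that does not depend on $\lambda$. The left hand side of \eqref{ladder}, divided by $\lambda$, is
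\[
(\mu a^*_{i0}-3\xi)\one_{\{\xi<a^*_{i0}\}}+\xi|\beta_i|J_i(\xi)+O(\lambda),\qquad
J_i(\xi)=-\sum_{j\ne0:\ a^*_{ij}>\xi}\operatorname{sgn}(\beta_i\varrho_j)\,W_j .
\]
Put $\xi_0=\mu/12$. The first term is at least $\mu/4$ for $\xi\le\xi_0$, and it is always at least $-3\xi$. Let $b_1=4/\min|\beta_i|$ and $b_2=\mu/(8B)$. Then \eqref{ladder} holds for small $\lambda$, with $c_0=\lambda\xi_0/2$, provided
\be\label{J}
J_i(\xi)\ge b_1\quad\text{for }\xi_0\le\xi<A_i,\qquad\quad \xi J_i(\xi)\ge-b_2\quad\text{for }0\le\xi<\xi_0 .
\ee

Let $\frac12<\vartheta<\frac23$ and $d_k=(\frac12+\vartheta)\vartheta^k$, so that $\vartheta^k<d_k<2\vartheta^{k+1}$. We use one top cell, and three cells for each $k=0,\dots,n-1$:
\[
\begin{array}{c|c|c}
\text{densities}&\text{sign of }\varrho_j&\text{weight}\\ \hline
(1,\,1,\,2\vartheta)&+&b_1\\
(\vartheta^k,\,0,\,d_k)&-&s_k\\
(0,\,\vartheta^k,\,d_k)&-&s_k\\
(\vartheta^{k+1},\,\vartheta^{k+1},\,d_k)&+&2s_k
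\end{array}
\]
The total charge is $\lambda b_1>0$. We have $A_1=A_2=1$ and $A_3=2\vartheta$. The three cells of level $k$ cancel in $J_3$, so $J_3=b_1$ on $[0,A_3)$. With $S_k=b_1+\sum_{l<k}s_l$,
\[
J_1=J_2=s_k-S_k\quad\text{on }[\vartheta^{k+1},\vartheta^k),\qquad\quad J_1=J_2=-S_n\quad\text{on }[0,\vartheta^n).
\]
Fix $m$ with $(2/3)^m\le\xi_0$. Define
\[
s_k=S_k+b_1\quad\text{for }k<m,\qquad\quad s_k=S_k-b_2\vartheta^{-k}\quad\text{for }k\ge m,
\]
and stop at the first $n\ge m$ for which $S_n\le b_2\vartheta^{-n}$. The weights are then positive. Also $J_1=J_2=b_1$ on $[\vartheta^m,1)$ and $\xi J_1=\xi J_2\ge-b_2$ on $[0,\vartheta^m)$, which gives \eqref{J}.

It remains to see that the recursion stops. We have $S_m=(2^{m+1}-1)b_1$. As long as the recursion runs, $S_{k+1}=2S_k-b_2\vartheta^{-k}$ for $k\ge m$, and therefore
\[
0<2^{-k}S_k\le2b_1-\frac{b_2}2\sum_{l=m}^{k-1}(2\vartheta)^{-l}.
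\]
If $\vartheta$ is close enough to $\frac12$, this fails for large $k$. We fix such a $\vartheta$, and then $\lambda$.

\step{Step 2: Free evolution for a short time.}
Place the cells as balls $\mathcal B_j$ of volume $V_j$, radius $r_j$ and center $x_j$. For small $\tau>0$ let
\[
\mathcal K=\{a=(a_{ij}):\ a_{ij}\ge0,\ |a_{ij}-a^*_{ij}|\le\tau^2\},\qquad g^a_i=\sum_ja_{ij}\one_{\mathcal B_j}.
\]
For small $\tau$, every $g^a$ with $a\in\mathcal K$ has positive total charge. By \eqref{max} there is $M$ such that, for small $\tau$, the solutions starting from these states stay in $X_M$ on $[0,2\tau]$, for every flow and every $\kappa$.

Let $\eta>0$, and put $v_{ij}=\beta_i\varrho_jr_j/3+\eta$. On $\pa\mathcal B_j$ the field of cell $j$ is radial, with outward component $\varrho_jr_j/3$. Put the centers so far apart that the doubled balls are disjoint and the other cells contribute at most $\eta/(2B)$ to the field there.

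Take $u=0$. By \eqref{weak}, $q(t)$ tends to $g^{a^*}$ as $\tau\to0$, uniformly in $t\le\tau$, $a\in\mathcal K$ and $\kappa\le1$. Consequently there is $\delta_0>0$ such that, for all small $\tau$,
\[
\beta_iE(x,t)\cdot\frac{x-x_j}{|x-x_j|}\le v_{ij}\qquad\text{if }\big||x-x_j|-r_j\big|\le\delta_0\text{ and }t\le\tau .
\]
Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $|v_{ij}|\tau+\delta<\delta_0$, the function
\[
\phi=\chi\Big(\frac{|x-x_j|-r_j-v_{ij}t}{\delta}\Big)
\]
satisfies $\pa_t\phi+\beta_iE\cdot\na\phi\ge0$. So \eqref{weak} gives $\int q_i(\tau)\phi(\tau)\ge a_{ij}V_j-C_\delta\kappa$.

Now let $\kappa_n\to0$ and $a_n\to a$ in $\mathcal K$, and suppose that the corresponding $q^n(\tau)$ converge in $X_M$ to $\hat q$. Letting $n\to\infty$ and then $\delta\to0$, we obtain
\be\label{mass}
\int_{\mathcal B_{ij}}\hat q_i\ge a_{ij}V_j,\qquad\text{where }\mathcal B_{ij}=\{|x-x_j|\le r_j+v_{ij}\tau\}.
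\ee
For fixed $i$ these balls are disjoint, and $\int\hat q_i\le\int g_i^a$. Hence $\hat q_i$ is supported in their union and has the same mass as $g^a_i$. In particular $\hat q$ is a state with positive total charge. The volumes are
\be\label{vol}
|\mathcal B_{ij}|=V_j(1+\tau\beta_i\varrho_j)+O(\eta\tau+\tau^2).
\ee
Here and in the next step, the constants in $O(\cdot)$ depend only on the data of Step 1.

\step{Step 3: Comparison with a smaller copy.}
Put $\ell=1-\lambda\tau$ and define the zoom
\[
(Zq)(x)=\ell^\alpha q(\ell x).
\]
The state $\tilde g=Z^{-1}g^{a^*}$ has densities $\ell^{-\alpha}a^*_{ij}$ on the balls $\ell\mathcal B_j$. We claim that, if $\eta$ and then $\tau$ are chosen small enough,
\be\label{major}
\int(\tilde g_i-\zeta)_+\le\int(\hat q_i-\zeta)_+\qquad\text{for all }\zeta\ge0,\quad i=1,2,3.
\ee
Let $\xi=\ell^\alpha\zeta$. If $\xi\ge A_i$, the left hand side vanishes. Otherwise let $I=\{j:a^*_{ij}>\xi\}$. By \eqref{mass}, \eqref{vol} and \eqref{ladder}, the right hand side minus the left hand side is at least
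\begin{align*}
&\sum_{j\in I}\Big[a_{ij}V_j-\zeta|\mathcal B_{ij}|-\ell^\mu a^*_{ij}V_j+\zeta\ell^3V_j\Big]\\
&\qquad=\tau\sum_{j\in I}V_j\big[\mu\lambda a^*_{ij}-\xi(3\lambda+\beta_i\varrho_j)\big]+O(\eta\tau+\tau^2)\ \ge\ \frac{c_0\tau}2 .
\end{align*}
This proves \eqref{major}. From now on $\eta$, the centers, $\tau\le\frac13$ and $\ell$ are fixed.

We spread out the surplus mass. Let $F$ be a ball that is disjoint from all the $\ell\mathcal B_j$ and has volume larger than the support of $\hat q$. Put $h_i=\tilde g_i+\zeta_i\one_F$, where $\zeta_i\ge0$ is chosen so that $\int h_i=\int\hat q_i$. Then $h_i\prec\hat q_i$. Indeed, for $\zeta\ge\zeta_i$ the required inequality is \eqref{major}, and for $\zeta<\zeta_i$,
\[
\int(h_i-\zeta)_+\le\int h_i-\zeta|F|\le\int(\hat q_i-\zeta)_+ .
\]
By Proposition \ref{control}, $\hat q\Rightarrow h$.

Let $\Pi q$ be the array of averages of the zoomed state over the cells,
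\[
(\Pi q)_{ij}=\frac1{V_j}\int_{\mathcal B_j}(Zq)_i\,dx .
\]
The map $\Pi$ is continuous on $X_M$ and on $L^2$, and $\Pi h=a^*$.

\begin{prop}\label{cycle}
There is $\kappa_*>0$ with the following property. For every $\kappa\le\kappa_*$ and every $a\in\mathcal K$, there is a flow of duration $s\in[\tau,2\tau]$ such that the solution starting from $g^a$ satisfies $\max_{i,j}|(\Pi q(s))_{ij}-a^*_{ij}|<\tau^2/2$.
\end{prop}
\begin{proof}
Otherwise there are $\kappa_n\to0$ and $a_n\in\mathcal K$ for which no flow works. Evolve $g^{a_n}$ with $u=0$ for a time $\tau$. Along a subsequence, $a_n$ converges and $q^n(\tau)\to\hat q$ in $X_M$. Since $\hat q\Rightarrow h$ and $\Pi h=a^*$, one further flow of duration at most $\tau$ gives the desired inequality for all large $n$. This is a contradiction.
\end{proof}

\section{Finite time blow up}
Proposition \ref{cycle} controls only averages. To restart the cycle we need closeness in $L^2$, which mixing and diffusion provide. The following lemma holds for every $\alpha\in[2,3)$ and is proved in Appendix A.

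\begin{lemma}\label{mix}
Fix $\kappa,\Lambda,\delta'>0$, and $R$ such that $B_R$ contains all the balls $\ell\mathcal B_j$. There is a flow of duration $s\le\tau$ with the following property. Every solution with $\|q(0)\|\le\Lambda$ exists on $[0,s]$, obeys $\sup\|q\|^2+\int_0^s\|\na q\|^2dt\le C(\Lambda,\kappa)$, and satisfies
\[
\big\|q(s)-Z^{-1}g^{\Pi q(0)}\big\|\le\|q(0)\|_{L^2(|x|>R)}+\delta' .
\]
\end{lemma}

In this section $\alpha=2$ and $\kappa=\kappa_*$. By \eqref{scale} the zoom leaves $\kappa$ unchanged, and $\|Zq\|=\ell^{1/2}\|q\|$. For small $\delta>0$ let
\[
\mathcal S=\{q\ge0:\ \|q-g^a\|<\delta\ \text{ for some }a\in\mathcal K\}.
\]

\step{Step 1: Finitely many flows suffice.}
By \eqref{diff}, the flow that Proposition \ref{cycle} assigns to $a$ works for all nonnegative data in an $L^2$ neighborhood of $g^a$, with $\tau^2$ in place of $\tau^2/2$. The set $\mathcal K$ is compact. We obtain a finite list of flows and a constant $\Lambda$ with the following property, for all small $\delta$. If $a\in\mathcal K$ and $\|q(0)-g^a\|<\delta$, there is a flow in the list, of duration $s$, for which
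\be\label{unif}
\Pi q(s)\in\mathcal K,\qquad\sup_{[0,s]}\|q\|^2+\int_0^s\|\na q\|^2dt\le\Lambda^2 .
\ee
The solution $\bar q$ that starts from $g^a$, with the same flow, also obeys \eqref{unif}. So \eqref{diff} gives
\be\label{err}
\sup_{[0,s]}\|q-\bar q\|^2+\int_0^s\|\na(q-\bar q)\|^2dt\le C\delta^2,\qquad\text{hence}\quad\int_0^s\|q-\bar q\|_{L^3}^3dt\le C\delta^3 .
\ee
The constants do not depend on $a$ or $\delta$.

\step{Step 2: The far field hardly grows.}
Let $R$ be so large that $B_{R/4}$ contains the cells and the supports of the flows in the list. Let $\chi$ vanish on $B_{R/2}$ and equal $1$ outside $B_R$, with $0\le\chi\le1$ and $|\na\chi|\le C/R$. Multiply \eqref{q} by $\chi^2q_i$, integrate, and use $\dv E=\varrho$. This gives
\[
\frac d{dt}\|\chi q\|^2\le C\int_{|x|>R/2}|q|^3dx+\frac CR\Big(\|q\|\|\na q\|+\|q\|_{L^{12/5}}^2\|E\|_{L^6}\Big).
\]
By \eqref{unif}, the time integral of the last term is at most $C/R$.

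The solution $\bar q$ stays in $X_M$. By \eqref{weak}, applied to a cutoff at scale $R$, its mass outside $B_{R/2}$ is at most $C/R$. Therefore $\int_{|x|>R/2}|\bar q|^3\le C/R$. Using \eqref{err} and $\|\chi q(0)\|\le\delta$, we find
\[
\|q(s)\|_{L^2(|x|>R)}^2\le\delta^2+C\delta^3+C/R .
\]
Taking $R\ge\delta^{-3}$, we get $\|q(s)\|_{L^2(|x|>R)}\le\delta+C_1\delta^2$, with $C_1$ independent of $\delta$.

\step{Step 3: The cycle closes.}
Fix $\delta\le\frac18$ so small that $\ell^{1/2}\big(1+(C_1+1)\delta\big)<1$, and then fix $R$. Follow each flow in the list by the flow of Lemma \ref{mix}, with $\delta'=\delta^2$. Let $b=\Pi q(s)\in\mathcal K$, and let $q^+$ be the final value of the solution. Then
\[
\|Zq^+-g^b\|\le\ell^{1/2}\big(\delta+C_1\delta^2+\delta^2\big)<\delta .
\]
We now have finitely many flows $u^k$, of durations $T_k\in[\tau,3\tau]$. Each element of $\mathcal S$ is carried by one of them to a $q^+$ with $Zq^+\in\mathcal S$. Along the way $\sup\|q\|^2+\int\|\na q\|^2dt\le C$.

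\step{Step 4: Iteration.}
Start at $t_0=0$ from smooth, compactly supported data in $\mathcal S$. Suppose that $Z^nq(t_n)\in\mathcal S$, and let $u^{k}$ be a flow that Step 3 assigns to it. Put
\[
t_{n+1}=t_n+\ell^{2n}T_k,\qquad u(x,t)=\ell^{-n}u^k\big(\ell^{-n}x,\ \ell^{-2n}(t-t_n)\big)\quad\text{on }[t_n,t_{n+1}] .
\]
By \eqref{scale}, $Z^{n+1}q(t_{n+1})\in\mathcal S$. The times $t_n$ increase to a finite $T$, and $T-t$ is comparable to $\ell^{2n}$ on $[t_n,t_{n+1}]$. Since the list of flows is finite, $u$ is smooth on $\Rr^3\times[0,T)$ and
\be\label{ub}
\operatorname{supp}u(t)\subset\{|x|\le C\sqrt{T-t}\},\qquad|\pa_t^m\na^ku|\le C_{k,m}(T-t)^{-\frac{1+k+2m}2}.
\ee
The bounds of Step 3 become
\be\label{qb}
\|q(t)\|\le C(T-t)^{-1/4},\qquad\int_{t_n}^{t_{n+1}}\|\na q\|^2dt\le C\ell^{-n}.
\ee

Each component of an element of $\mathcal S$ has average at least $\frac14$ on $\mathcal B_0$. So the average of $q_i(t_n)$ on $\ell^n\mathcal B_0$ is at least $\frac14\ell^{-2n}$, and these balls shrink to the origin. In particular $\|q(t_n)\|$ and $\|q(t_n)\|_{L^\infty}$ tend to infinity. The differential inequalities \eqref{l2} and \eqref{max} then imply, for all $t<T$,
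\[
\|q(t)\|\ge C^{-1}(T-t)^{-1/4},\qquad\|q(t)\|_{L^\infty}\ge C^{-1}(T-t)^{-1}.
\]
Finally we apply \eqref{scale} with $L=1$ and $A=1/\kappa_*$. This gives $\kappa=1$ and changes only the constants.

\step{Step 5: The force and the energy.}
Take $p=0$ and define $f$ by \eqref{nse}. By \eqref{ub}, the terms $\pa_tu+u\cdot\na u-\nu\D u$ are $O((T-t)^{-3/4})$ in $L^2$ and $O((T-t)^{-1/4})$ in $L^{6/5}$. The electric force is a constant multiple of $\varrho E$. By \eqref{qb} and conservation of mass,
\begin{gather*}
\int_{t_n}^{t_{n+1}}\|\varrho E\|\,dt\le C\int_{t_n}^{t_{n+1}}\|q\|^{3/2}\|\na q\|^{1/2}dt\le C\ell^{n/2},\\
\|\varrho E\|_{L^{6/5}}\le\|\varrho\|_{L^{3/2}}\|E\|_{L^6}\le C\|q\|_{L^1}^{1/3}\|q\|^{5/3}\le C(T-t)^{-5/12}.
\end{gather*}
Thus $f\in L^1(0,T;L^2)\cap L^2(0,T;L^{6/5})$. Recall that $L^{6/5}\subset H^{-1}$.

From \eqref{ub} we have $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. The electric energy satisfies
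\[
\frac12\frac d{dt}\|E\|^2+\sum_i|\beta_i|\int q_i|E|^2dx=-\int\varrho\,u\cdot E\,dx-\int\varrho\,(D_1q_1+D_2q_2-D_3q_3)\,dx .
\]
The right hand side is at most $\|u\|\|\varrho E\|+C\|q\|^2$, which is integrable on $(0,T)$. So $\|E\|$ stays bounded.

The system \eqref{np}--\eqref{nse} is invariant under the change of $(c,\Phi,u,f)$ into $(r^{-2}c,\Phi,r^{-1}u,r^{-3}f)$, evaluated at $(x/r,t/r^2)$. This multiplies $T$ by $r^2$, the masses by $r$, and the norms in (iii) below by $r^{1/2}$. We have proved the following theorem.

\begin{thm}\label{main}
Assume \eqref{H}, and let $\epsilon,\nu,K>0$ be arbitrary. There is a nonempty, relatively open set $\mathcal O$ of nonnegative triples in $L^2(\Rr^3)$ with the following property. For every $c(0)\in\mathcal O\cap C_c^\infty$ there are $T<\infty$, a force $f$, and a solution of \eqref{np}--\eqref{nse} with initial data $c(0)$ and $u(0)=0$, all smooth on $\Rr^3\times[0,T)$, such that:
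\begin{itemize}
\item[(i)] each $c_i$ is unbounded in every neighborhood of the point $x=0$, $t=T$, and
\[
C^{-1}(T-t)^{-1/4}\le\|c(t)\|_{L^2}\le C(T-t)^{-1/4},\qquad\|c(t)\|_{L^\infty}\ge C^{-1}(T-t)^{-1};
\]
\item[(ii)] the velocity obeys \eqref{ub};
\item[(iii)] $u,\na\Phi\in L^\infty(0,T;L^2)$, $\na u\in L^2(0,T;L^2)$, and $f\in L^1(0,T;L^2)\cap L^2(0,T;L^{6/5})$.
\end{itemize}
There are solutions with these properties for which $T$, the masses of the ions, and all the norms in (iii) are as small as we please.
\end{thm}

\begin{rem}
The same proof applies when \eqref{nse} is replaced by the steady or the time dependent Stokes equations. Only the definition of $f$ changes.
\end{rem}
\begin{rem}
Consider electrolytes containing ions of both signs. Theorem \ref{main} and Proposition \ref{noblow}(a) decide whether stirring can cause blow up, with one exception. It is the case in which all ions of the same sign have the same mobility but not all have the same diffusivity.
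\end{rem}

\section{Blow up of $L^p$ norms}
The entropy inequality \eqref{ent} holds for every flow. We show that it cannot be improved to a bound in any $L^p$ with $p>1$.

\begin{thm}\label{lp}
Assume \eqref{H} and let $p>1$. There are nonnegative data $c(0)\in C_c^\infty(\Rr^3)$, a time $T<\infty$, and a smooth divergence-free $u$ on $\Rr^3\times[0,T)$, compactly supported in $\Rr^3\times[0,T']$ for each $T'<T$, with the following property. The solution of \eqref{np}, \eqref{poi} is smooth on $[0,T)$, and
\[
\limsup_{t\to T}\|c_i(t)\|_{L^p}=\infty,\qquad i=1,2,3 .
\]
\end{thm}
\begin{proof}
Choose $\alpha\in[2,3)$ with $\alpha>3/p$, and take $\kappa=\kappa_*$. By \eqref{scale}, after $n$ zooms the parameter is $\kappa_n=\kappa_*\ell^{n(\alpha-2)}\le\kappa_*$. By Proposition \ref{cycle} and \eqref{diff}, for each $n$ and each $a\in\mathcal K$ there are a number $\delta(n,a)\in(0,\frac18]$ and a flow of duration $s\le2\tau$ with this property: for the parameter $\kappa_n$, all nonnegative data within $\delta(n,a)$ of $g^a$ in $L^2$ give $\Pi q(s)\in\mathcal K$.

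Start from smooth, compactly supported data within $\delta(0,a_0)$ of $g^{a_0}$, where $a_0=a^*$. Suppose that the $n$ times zoomed solution is within $\delta(n,a_n)$ of $g^{a_n}$. Apply the corresponding flow and put $a_{n+1}=\Pi q(s)$. Then apply Lemma \ref{mix} to this one solution. Choose $R$ so large and $\delta'$ so small that, after one more zoom, the result is within $\delta(n+1,a_{n+1})$ of $g^{a_{n+1}}$.

In the original variables the $n$-th cycle lasts at most $3\tau\ell^{\alpha n}$, so the total time is finite. At the start $t_n$ of that cycle, the average of $q_i$ on $\ell^n\mathcal B_0$ is at least $\frac14\ell^{-\alpha n}$. Hence $\|q_i(t_n)\|_{L^p}\ge\frac14\ell^{n(3/p-\alpha)}\to\infty$. Rescale to $\kappa=1$ as before.
\end{proof}

\section{Appendix A: Mixing}
We prove Lemma \ref{mix}. Given a flow of duration $s$, let $\mathcal L$ be the solution operator at time $s$ of the linear equations
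\[
\pa_tv_i+u\cdot\na v_i=\kappa D_i\D v_i .
\]
It is a contraction of $L^2$. By \eqref{l2} there is $\sigma\in(0,\tau]$, depending only on $\Lambda$ and $\kappa$, such that for $s\le\sigma$ the nonlinear solution exists and has the stated bounds, whatever the flow. The energy estimate for its difference with the linear solution gives
\[
\|q(s)-\mathcal Lq(0)\|^2\le C\int_0^s\|qE\|^2dt\le C\int_0^s\|q\|^3\|\na q\|\,dt\le C\sqrt\sigma .
\]
We decrease $\sigma$ so that this is at most $(\delta'/3)^2$.

Let $Q$ be an open cube containing the closure of $B_R$, and let $Q'=Q\setminus\bigcup_j\ell\mathcal B_j$. Let $P$ be the doubly stochastic operator that averages over each ball $\ell\mathcal B_j$ and over $Q'$. Let $Y$ be multiplication by $\one_{B_R}$. On the balls $\ell\mathcal B_j$ we have $PYv=Z^{-1}g^{\Pi v}$. Therefore
\[
\|PYv-Z^{-1}g^{\Pi v}\|\le\big(|B_R|/|Q'|\big)^{1/2}\|v\| .
\]
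We take $Q$ so large that this is at most $\delta'/3$ when $\|v\|\le\Lambda$. We also have $\|\mathcal L(1-Y)v\|\le\|v\|_{L^2(|x|>R)}$. It is thus enough to find a flow of duration at most $\sigma$ such that, in operator norm,
\be\label{op}
\|\mathcal LY-PY\|\le\frac{\delta'}{3\Lambda}.
\ee

Let $H_t$ act on the $i$-th component as $e^{t\kappa D_i\D}$. The operator $P\one_Q$ has finite rank, so $H_tP\one_QH_t\to P\one_Q$ in norm as $t\to0$. Also $\one_{\Rr^3\setminus Q}H_tY\to0$ in norm, because $B_R$ is at a positive distance from the complement of $Q$. Hence $H_tPH_tY\to PY$ in norm. Fix $t<\sigma/3$ so that the error is less than $\delta'/(9\Lambda)$.

Let $U_nv=v\circ\psi_n$, with $\psi_n$ given by (A). The functions $U_nv-Pv$ are supported in $Q$ and tend to zero weakly. Since $H_t\one_Q$ is compact, $H_tU_n\to H_tP$ strongly. Since $H_tY$ is compact, $H_tU_nH_tY\to H_tPH_tY$ in norm. Fix $n$ so that this error is also less than $\delta'/(9\Lambda)$.

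Finally, generate $\psi_n^{-1}$ by a flow of duration $s'$, and let $U^{s'}$ be the corresponding linear solution operator. For $v\in C_c^\infty$, comparison with pure transport gives $\|U^{s'}v-U_nv\|\le C(v,n)s'$. So $U^{s'}\to U_n$ strongly as $s'\to0$, and $H_tU^{s'}H_tY\to H_tU_nH_tY$ in norm. For small $s'$, a pause of length $t$, followed by this flow and another pause of length $t$, gives $\mathcal L=H_tU^{s'}H_t$ and \eqref{op}. \qed

\section{Conclusion}
In three dimensions, three ionic species with distinct mobilities, not all of one sign, can be driven to a finite time singularity by an incompressible flow of finite energy. The only external input is a small body force on the fluid, in the Leray-Hopf class. The restrictions on the species in the known large data theorems therefore reflect a real instability of the ion equations. A proof of global regularity for general electrolytes would have to use the unforced momentum equation for more than incompressibility, energy bounds and scale invariant bounds on the velocity. Whether the ions can generate such a stirring by themselves remains open.

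\begin{thebibliography}{99}
\bibitem{ag} E. Abdo, C. Ghazale, On a multispecies electrodiffusion model in higher-dimensional porous media, arXiv:2609.14659 (2026).
\bibitem{as} A. Agrachev, A. Sarychev, Navier-Stokes equations: controllability by means of low modes forcing, J. Math. Fluid Mech. {\bf7} (2005), 108-152.
\bibitem{abc} D. Albritton, E. Bru\'e, M. Colombo, Non-uniqueness of Leray solutions of the forced Navier-Stokes equations, Ann. of Math. {\bf196} (2022), 415-455.
\bibitem{bfpr} D. Bothe, A. Fischer, M. Pierre, G. Rolland, Global existence for diffusion-electromigration systems in space dimension three and higher, Nonlinear Anal. {\bf99} (2014), 152-166.
\bibitem{bg} Y. Brenier, W. Gangbo, $L^p$ approximation of maps by diffeomorphisms, Calc. Var. Partial Differential Equations {\bf16} (2003), 147-164.
\bibitem{brown} J. R. Brown, Approximation theorems for Markov operators, Pacific J. Math. {\bf16} (1966), 13-23.
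\bibitem{ci} P. Constantin, M. Ignatova, On the Nernst-Planck-Navier-Stokes system, Arch. Ration. Mech. Anal. {\bf232} (2019), 1379-1428.
\bibitem{far} P. Constantin, M. Ignatova, F.-N. Lee, Nernst-Planck-Navier-Stokes systems far from equilibrium, Arch. Ration. Mech. Anal. {\bf240} (2021), 1147-1168.
\bibitem{near} P. Constantin, M. Ignatova, F.-N. Lee, Nernst-Planck-Navier-Stokes systems near equilibrium, arXiv:2008.10440 (2020).
\bibitem{ckrz} P. Constantin, A. Kiselev, L. Ryzhik, A. Zlato\v s, Diffusion and mixing in fluid flow, Ann. of Math. {\bf168} (2008), 643-674.
\bibitem{fs} A. Fischer, J. Saal, Global weak solutions in three space dimensions for electrokinetic flow processes, J. Evol. Equ. {\bf17} (2017), 309-333.
\bibitem{gg} G. P. Galdi, F. Gazzola, Blow-up and uniqueness of Leray-Hopf solutions to forced Navier-Stokes equations, arXiv:2606.15189 (2026).
\bibitem{kx} A. Kiselev, X. Xu, Suppression of chemotactic explosion by mixing, Arch. Ration. Mech. Anal. {\bf222} (2016), 1077-1112.
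\bibitem{lee} F.-N. Lee, Global regularity for Nernst-Planck-Navier-Stokes systems with mixed boundary conditions, Nonlinearity {\bf36} (2023), 255-286.
\bibitem{lr} Z. Lei, X. Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379 (2026).
\bibitem{lw} J.-G. Liu, J. Wang, Global existence for Nernst-Planck-Navier-Stokes system in $\Rr^n$, Commun. Math. Sci. {\bf18} (2020), 1743-1754.
\bibitem{oa} OpenAI, Finite time blowup for Navier-Stokes, preprint (2026).
\bibitem{ryff} J. V. Ryff, Orbits of $L^1$-functions under doubly stochastic transformations, Trans. Amer. Math. Soc. {\bf117} (1965), 92-100.
\bibitem{tao} T. Tao, Finite time blowup for an averaged three-dimensional Navier-Stokes equation, J. Amer. Math. Soc. {\bf29} (2016), 601-674.
\bibitem{xu} X. Xu, Global existence of a strong solution to the initial value problem for the Nernst-Planck-Navier-Stokes system in high space dimensions, arXiv:2404.16433 (2024).
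\end{thebibliography}
\end{document}
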